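\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Bell}{\boldsymbol{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bp}[1]{\mathfrak{b}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vf}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Th}[Le]{Theorem}
\newtheorem{St}[Le]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Cond}[Le]{Condition}
\numberwithin{equation}{section}

\title{Bellman function for extremal problems in dyadic $\BMO$: staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one function, the geometric staircase, is extremal on dyadic $\BMO$ for every integral functional whose generating function has non-negative third derivative. This gives the Bellman functions for all such functionals, and for two further classes, in every dimension. We obtain the exact bound for the distribution function at every level, the sharp constants in the classical John--Nirenberg inequality, and the sharp $L^p$ constants for all $p>2$. We also disprove, in every dimension, the conjecture of Ivanisvili, Stolyarov, Vasyunin, and Zatitskiy that a dyadic Bellman function is a minimal locally concave function on a larger domain.
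\end{abstract}

\section{Introduction}

\subsection{Historical remarks}

Let $Q=[0,1)^d$. We write $\av{\vf}_J$ for the average of $\vf$ over a cube $J$ and drop the subscript when $J=Q$. The dyadic space $\BMO$ is defined by the seminorm
\[
\|\vf\|=\sup_J\av{|\vf-\av{\vf}_J|^2}_J^{1/2},
\]
where $J$ runs through the dyadic subcubes of $Q$. By the theorem of John and Nirenberg~\cite{JN}, its elements are exponentially summable and satisfy
\begin{gather}
\big|\{|\vf-\av{\vf}|\ge\tau\}\big|\le c_1e^{-c_2\tau/\|\vf\|},\label{JN}\\
\sup_J\av{|\vf-\av{\vf}_J|^p}_J^{1/p}\le C_p\|\vf\|.\label{Lp}
\end{gather}
Each of these statements bounds a functional $\av{f(\vf)}$. The best bounds of this kind are contained in the Bellman function
\begin{equation}\label{Bf}
\Bell(x;f)=\sup\big\{\av{f(\vf)}\;\big|\;\av{\vf}=x_1,\ \av{\vf^2}=x_2,\ \|\vf\|\le1\big\}.
\end{equation}
Other values of the seminorm are reached by rescaling $f$.

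For $\BMO$ defined by all subintervals of an interval, this function is well understood. Slavin and Vasyunin found it for the exponential~\cite{SV1} and for powers~\cite{SV2}, and Vasyunin and Volberg~\cite{VV} for the functional in~\eqref{JN}. General $f$ were treated in~\cite{IOSVZ,ISVZ}; see~\cite{ISVZ2} for other function classes. The underlying principle is that the Bellman function is the minimal locally concave function on a parabolic strip with the data $f$ on its lower boundary~\cite{ISVZ,SZ}. For $\BMO$ defined by all subcubes of a cube, Xie~\cite{Xie} has recently proved~\eqref{JN} with constants independent of the dimension.

Much less is known about sharp estimates in the dyadic space. Slavin and Vasyunin computed~\eqref{Bf} for the exponential, first for $d=1$ in~\cite{SV1} and then for all $d$ in~\cite{SV3}. The latter paper also gives the sharp lower bound for the $L^1$ oscillation. Related sharp results concern the monotonic rearrangement~\cite{SVZ} and the maximal operator~\cite{OSV}. The Bellman function in~\cite{OSV} has a quasi-periodic structure, as does the main function of the present paper.

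Ivanisvili, Stolyarov, Vasyunin, and Zatitskiy~\cite[Section~6.2]{ISVZ} asked for the sharp constants in~\eqref{JN} and~\eqref{Lp}, and for a dyadic counterpart of their theory. They conjectured that~\eqref{Bf} is always the restriction of a minimal locally concave function on a larger domain, as it is for the exponential. This would reduce dyadic problems to continuous ones.

We find the best $c_1$ and $C_p$ and show that the conjecture is false. Our approach rests on a different principle: \emph{the optimizer used in~\cite{SV3} for the exponential is optimal for every $f$ with convex derivative}. In probabilistic language, its law is the largest in the $3$-convex order~\cite{DLS} among the laws of functions with $\av\vf=0$ and $\av{\vf^2}=\|\vf\|=1$.

\subsection{Structure of the paper}

Section~\ref{s2} contains the setting, the results, and general facts about concavity. In Section~\ref{s3} we build a candidate for $f(t)=t_+^2$, which is the core of the proof, and pass from it to every $f$ with convex derivative. In Section~\ref{s4} we construct optimizers and derive the sharp inequalities. Section~\ref{s5} disproves the conjecture and lists what remains open.

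\section{Setting and sketch of proof}\label{s2}

\subsection{Setting}

Throughout the paper,
\[
N=2^d,\qquad \alpha=\frac1N,\qquad b=\sqrt\alpha,\qquad a=\frac1b-b,\qquad \Delta=\frac1b+b .
\]
A \emph{test function} is a function $\vf$ with $\|\vf\|\le1$. If $\vf$ is a test function, then so are $|\vf|$ and the dyadic conditional expectations $\vf_n$ of $\vf$. In~\eqref{Bf} we admit only those $\vf$ for which the negative part $f_-(\vf)$ is summable. The \emph{Bellman point} $\bp\vf=(\av\vf,\av{\vf^2})$ of a test function lies in the strip
\[
\Omega=\{x\in\R^2\mid x_1^2\le x_2\le x_1^2+1\}.
\]
The \emph{fixed boundary} of $\Omega$ consists of the points $U(t)=(t,t^2)$, and the \emph{free boundary} of the points $P(v)=(v,v^2+1)$.

A polynomial $q(t)=q^{(0)}+q^{(1)}t+q^{(2)}t^2$ defines the affine function $q[x]=q^{(0)}+q^{(1)}x_1+q^{(2)}x_2$, so that $\av{q(\vf)}=q[\bp\vf]$. For example, $(t-u)^2[x]=x_2-2ux_1+u^2$. The convex set
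\[
D_v=\{x\in\Omega\mid (t-v)^2[x]\le1\}
\]
is the part of $\Omega$ below the tangent to the free boundary at $P(v)$. Every $x\in\Omega$ belongs to $D_{x_1}$. By the separation theorem, every segment in $\Omega$ lies in some $D_v$.

For $0<s\le1$, the line through $U(u)$ and $P(u+s)$ has the equation
\begin{equation}\label{line}
(t-u)^2[x]=(s+1/s)(x_1-u).
\end{equation}
It leaves $\Omega$ at $P(u+s)$ and returns at $P(u+1/s)$, and
\begin{equation}\label{line2}
P(u+s)=s^2P(u+1/s)+(1-s^2)U(u).
\end{equation}

Let $Q_n=[0,2^{-n})^d$. The \emph{staircase} is the function
\[
\sigma=na-b\quad\text{on}\quad Q_n\setminus Q_{n+1},\qquad n\ge0,
\]
taken from~\cite{SV3}. It has mean $na$ and variance $1$ on $Q_n$ and is constant on every other dyadic cube. Hence $v+\sigma$ is a test function with Bellman point $P(v)$.

\subsection{Description of results}

Given $f$, put
\begin{equation}\label{lambda}
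\begin{gathered}
R(u,s)=\frac{\av{f(u+s+\sigma)}-f(u)-sf'(u)}{1+s^2},\qquad
\lambda(u)=\max_{b\le s\le1}R(u,s),\\
q_u(t)=f(u)+f'(u)(t-u)+\lambda(u)(t-u)^2 .
\end{gathered}
\end{equation}
Since $\sigma\ge-b$, the polynomial $q_u$ depends only on the restriction of $f$ to $[u,\infty)$. The first three theorems are the dyadic counterparts of the tangent domains, the symmetric angles, and the cups of~\cite{IOSVZ,ISVZ}.

\begin{Th}\label{Tmain}
Let $f\in C^1(\R)$ have convex derivative, and let $\sum_{n\ge0}\alpha^n|f(na)|<\infty$. Then
\[
\Bell(P(v);f)=\av{f(v+\sigma)}\quad(v\in\R),\qquad
\Bell(x;f)=\min_{u\ge x_1-1}q_u[x]\quad(x\in\Omega).
\]
The supremum in~\eqref{Bf} is attained at every point.
\end{Th}

\begin{Th}\label{Teven}
Let $f\in C^1(\R)$ be even and coincide on $[0,\infty)$ with a function from Theorem~\ref{Tmain}. Then
\[
\Bell(x;f)=\min_{u\ge(|x_1|-1)_+}q_u[(|x_1|,x_2)].
\]
In particular, for every $p>2$ the best constant in~\eqref{Lp} is attained and is given by
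\[
C_p^p=\max_{b\le s\le1}\ \frac{1-\alpha}{1+s^2}\sum_{n\ge0}\alpha^n(s-b+na)^p .
\]
\end{Th}

Next let $f\in C^2(\R)$, with $f''$ strictly increasing on $(-\infty,t_0]$ and strictly decreasing on $[t_0,\infty)$. We use the following result of~\cite[Subsection~4.1.1]{ISVZ}. There are a continuous function $l\mapsto u_l\in(t_0-l,t_0)$, $0<l\le\Delta$, and quadratic polynomials $\pi_l$ such that $\pi_l=f$, $\pi_l'=f'$, and $\pi_l''>f''$ at both $u_l$ and $u_l+l$.

\begin{Th}\label{Tcup}
For such $f$ and $l\le\Delta$, we have $\Bell(x;f)=\pi_l[x]$ at all points of $\Omega$ on the chord $[U(u_l),U(u_l+l)]$. These points include $P(v)$ for $u_\Delta+b\le v\le u_\Delta+1/b$. The remaining values $\beta(v)=\Bell(P(v);f)$ are given by
\[
\beta(v)=\begin{cases}
\alpha\beta(v+a)+(1-\alpha)f(v-b),&v<u_\Delta+b,\\
\alpha\beta(v-a)+(1-\alpha)f(v+b),&v>u_\Delta+1/b.
\end{cases}
\]
Moreover, $\Bell$ is the minimal locally concave function on $\Omega$ with the boundary values $f$ and $\beta$.
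\end{Th}

To state the weak-type estimate, note that $a+2b=\Delta$ and define $\Phi$ on $(0,\infty)$ by
\[
\Phi(\tau)=\begin{cases}
\min(1,\tau^{-2}),&\tau\le\Delta,\\
\alpha^n(1+t^2/4)^{-2},&\tau=na+t,\quad 2b\le t\le2,\quad n\ge1,\\
\alpha^nt^{-2},&\tau=na+t,\quad 2\le t\le\Delta,\quad n\ge1.
\end{cases}
\]

\begin{Th}\label{Tweak}
For every $\tau>0$,
\[
\max_{\|\vf\|\le1}\big|\{|\vf-\av\vf|\ge\tau\}\big|=\Phi(\tau).
\]
Consequently, \eqref{JN} holds with
\[
c_2=\frac{2^{d/2}\,d\log2}{2^d-1},\qquad c_1=e^{c_2}.
\]
The constant $c_2$ cannot be increased, and for this $c_2$ the constant $c_1$ cannot be decreased.
\end{Th}

The number $c_2$ is the exponential summability threshold found in~\cite{SV3}. If we formally let $N\to1$, then $\Phi(\tau)\to e^{2-\tau}/4$ for $\tau\ge2$ and $C_p^p\to\Gamma(p+1)/2$. These are the values for the interval obtained in~\cite{VV,SV2}.

Finally, let $O$ be an unbounded open convex subset of $\{x_2>x_1^2+1\}$, and let $\Omega_O=\{x_2\ge x_1^2\}\setminus O$. Put
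\[
M_O(x;f)=\inf\{H(x)\mid H\text{ is locally concave on }\Omega_O,\ H(U(t))\ge f(t)\text{ for all }t\}.
\]
The conjecture in~\cite[Subsection~6.2.2]{ISVZ} asserts that for every $f$ and $d$ there is such a set $O$, with closure disjoint from $\Omega$, for which $\Bell=M_O$ on $\Omega$. It fails even if $O$ may touch $\Omega$.

\begin{Th}\label{Tconj}
For every $d\ge1$ there is $f\in C^\infty(\R)$, with $f'''$ non-negative and compactly supported, such that $\Bell(\cdot\,;f)$ is not the restriction of $M_O(\cdot\,;f)$ for any $O$. The same holds for $f(t)=t_+^2$.
\end{Th}

\subsection{On concavity of functions}

A function is \emph{locally concave} if it is concave on every segment in its domain. We need a one-sided variant of a notion from~\cite{SV3}.

\begin{Def}\label{Dalpha}
A locally concave function $G\colon\Omega\to\R$ is \emph{$\alpha$-concave} if $G(x)\ge\theta G(y)+(1-\theta)G(z)$ whenever
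\[
x=\theta y+(1-\theta)z,\qquad \alpha\le\theta\le1,\qquad y\in\Omega,\qquad [z,x]\subset\Omega .
\]
\end{Def}

The following condition is used only to pass to a limit.

\begin{Cond}\label{cond}
The function $f$ is continuous, and $f_-\le\kappa\le C(1+t^2+f_-)$ for some convex function $\kappa$ and some constant $C$.
\end{Cond}

The next lemma is the Bellman induction of~\cite[Section~2]{SV3}, adapted to Definition~\ref{Dalpha}.

\begin{Le}\label{Lind}
Let $f$ satisfy Condition~\ref{cond}. Let $G$ be $\alpha$-concave, with $G(U(t))\ge f(t)$ for all $t$. Then $\av{f(\vf)}\le\liminf_nG(\bp{\vf_n})$ for every $\vf$ admitted in~\eqref{Bf}.
\end{Le}

\begin{proof}
Let $x$ be the Bellman point of $\vf$ on a dyadic cube. Remove the children of this cube one at a time, in decreasing order of the average of $(\vf-x_1)^2$. The Bellman point of the remaining part stays in $D_{x_1}$, and each removed child has relative weight at least $\alpha$. Hence $G(x)$ is at least the mean of $G$ over the Bellman points of the children. Iteration gives $\av{f(\vf_n)}\le G(\bp{\vf_n})$. Now apply Fatou's lemma to $(f+\kappa)(\vf_n)\ge0$ and use $\av{\kappa(\vf_n)}\le\av{\kappa(\vf)}<\infty$.
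\end{proof}

\begin{Le}\label{Lmix}
Let $\vf$ and $\psi$ be test functions with $[\bp\vf,\bp\psi]\subset\Omega$. Then every convex combination of their laws is the law of a test function.
\end{Le}

\begin{proof}
Given $\theta\in[0,1]$, use its expansion in base $N$ to partition $Q$, up to a null set, into two families of dyadic cubes of total measures $\theta$ and $1-\theta$. Put rescaled copies of $\vf$ on the first family and of $\psi$ on the second. A dyadic cube either lies in a cube of the partition or is a union of such cubes. In the latter case its Bellman point belongs to $[\bp\vf,\bp\psi]$.
\end{proof}

\begin{Le}\label{Lcut}
Let $G$ be $\alpha$-concave, and let $H$ be locally concave on $\Omega$ with $H\ge G$ on the free boundary. Then $K=\min(G,H)$ is $\alpha$-concave.
\end{Le}

\begin{proof}
The function $K$ is locally concave. Take $x,y,z,\theta$ as in Definition~\ref{Dalpha}, with $[z,y]\not\subset\Omega$. Let $P=\theta'y+(1-\theta')z$ be the point at which the segment from $z$ to $y$ leaves $\Omega$. Then $\theta'\ge\theta$, so
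\[
K(P)=G(P)\ge\theta'K(y)+(1-\theta')K(z).
\]
It remains to use the concavity of $K$ on $[z,P]$, which contains $x$.
\end{proof}

These lemmas show that, for a general $f$, the whole dyadic effect is contained in the values on the free boundary.

\begin{St}\label{Pmin}
Let $f$ satisfy Condition~\ref{cond}, and let $\Bell$ be finite. Then $\Bell$ is minimal among the locally concave functions on $\Omega$ that coincide with it on both boundaries.
\end{St}

\begin{proof}
By Lemma~\ref{Lmix}, $\Bell$ is locally concave. For $x,y,z,\theta$ as in Definition~\ref{Dalpha}, the point $z'=(x-\alpha y)/(1-\alpha)$ lies on $[z,x]$. Put a test function for $y$ on one child of $Q$ and test functions for $z'$ on the others. Together with concavity on $[z,x]$, this gives
\[
\Bell(x)\ge\alpha\Bell(y)+(1-\alpha)\Bell(z')\ge
\alpha\Bell(y)+\Big(1-\frac\alpha\theta\Big)\Bell(x)+\frac\alpha\theta(1-\theta)\Bell(z).
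\]
So $\Bell$ is $\alpha$-concave. If $H$ is a competitor, then $\min(\Bell,H)$ is $\alpha$-concave by Lemma~\ref{Lcut}. It is continuous in the interior of $\Omega$, so it majorizes $\Bell$ there by Lemma~\ref{Lind}.
\end{proof}

\section{Bellman candidates}\label{s3}

\subsection{Envelopes}

\begin{Le}\label{Lenv}
Let $q_u$, $u\in\R$, be quadratic polynomials with coefficients locally Lipschitz in $u$. Suppose that for almost every $u$
\[
\partial_uq_u(t)=A_1(u)(t-u)^2-2A_2(u)(t-u),\qquad 0\le A_1(u)\le A_2(u).
\]
Then $E(x)=\min_{u\ge x_1-1}q_u[x]$ is locally concave on $\Omega$, $E(U(t))=q_t(t)$, and
\begin{equation}\label{env}
E(x)=\min_{u\ge v-1}q_u[x]\qquad\text{for }x\in D_v .
\end{equation}
\end{Le}

\begin{proof}
The function $u\mapsto q_u[x]$ is non-decreasing for $u\ge x_1$, so the minimum exists. The set of all $u$ with $x\in D_{u+1}$ is an interval centered at $x_1-1$. On this interval $(t-u)^2[x]\le2(x_1-u)$, so $q_u[x]$ is non-increasing there. This proves~\eqref{env}, which shows that $E$ is concave on each $D_v$. For $x=U(t)$ take $v=t+1$.
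\end{proof}

\subsection{The elementary candidate}

Define a continuous increasing function $w$ on $(-\infty,0]$ by
\begin{equation}\label{w}
w(u)=\alpha^nk^2\qquad\text{for}\quad u=k-\frac1k-na,\quad 1\le k\le\frac1b,\quad n\ge1 .
\end{equation}
Then $w(0)=1$, and away from the points $-na$ we have
\begin{equation}\label{wprime}
\frac{w'(u)}{w(u)}=\frac2{k+1/k}\le1 .
\end{equation}
Put $e_u(t)=w(u)(t-u)^2$ for $u\le0$ and $e_u(t)=t^2$ for $u\ge0$. This family satisfies Lemma~\ref{Lenv}. From now on, $G$ denotes its envelope,
\[
G(x)=\min_{u\ge x_1-1}e_u[x].
\]
Let $S_n(t)=e_{-na}(t)=\alpha^n(t+na)^2$, $n\ge0$. We will use two identities, both checked by expansion. If $u$, $k$, $n$ are as in~\eqref{w}, $x_1+na=\mu$, and $x_2-x_1^2=1-\omega^2$, then
\begin{equation}\label{id1}
e_u[x]=S_n[x]+\alpha^n(k^2-1)\big((\mu-k)^2-\omega^2\big).
\end{equation}
On the free boundary,
\begin{equation}\label{id2}
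S_{n-1}[P(v)]=S_n[P(v)]+\alpha^n(N-1)(v+na-1/b)^2 .
\end{equation}

Given $v$, let $n\ge0$ be the least integer with $m=v+na\ge b$. Note that $m<1/b$ if $n\ge1$. The function $v+\sigma$ is non-negative exactly on $Q_n$. Therefore
\begin{equation}\label{beta0}
\beta_0(v):=\av{(v+\sigma)_+^2}=S_n[P(v)]=\alpha^n(1+m^2),\qquad
0\le\beta_0'(v)=2\alpha^nm\le\beta_0(v).
\end{equation}

\begin{Le}\label{Lbdry}
We have $G(U(t))=t_+^2$ and $G(P(v))=\beta_0(v)$.
\end{Le}

\begin{proof}
The first equality follows from Lemma~\ref{Lenv}. Let $n$ and $m$ correspond to $v$. For $u\ge-na$, identities~\eqref{id1} and~\eqref{id2} give $e_u[P(v)]\ge S_n[P(v)]$.

Let $v-1\le u<-na$. Since $m-1\ge b-1>-a$, we have $u=k-1/k-(n+1)a$ with $1\le k\le1/b$. Moreover, $1/k\le v-u\le1$, because $m+a\ge1/b\ge k$. Hence
\[
\partial_ue_u[P(v)]=w'(u)(v-u-k)(v-u-1/k)\le0,
\]
and again $e_u[P(v)]\ge S_n[P(v)]$.

Equality is attained at an admissible $u$. If $n=0$, take any large $u$. If $n\ge1$, take $k=\max(1,m)$ in~\eqref{id1}.
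\end{proof}

\begin{St}\label{Pelem}
The function $G$ is $\alpha$-concave.
\end{St}

\begin{proof}
Take $x,y,z,\theta$ as in Definition~\ref{Dalpha}, with $[z,y]\not\subset\Omega$. The segment is not vertical and carries the points $z,x,P(v),P(v')$, $y$ in this order, for some $v\ne v'$. Here $[z,P(v)]\subset D_v$ and $[P(v'),y]\subset D_{v'}$.

Suppose first that $v'<v$. By~\eqref{env}, there is $u\ge v-1$ with $G(x)=e_u[x]$ and $G(z)\le e_u[z]$. Also $G(y)\le e_u[y]$, since $y_1<v$. The required inequality follows.

\emph{Reduction to three points.} Now let $v'=v+h$ with $h>0$; this step follows~\cite[Section~2]{SV3}. Define $Z$ by $P(v)=\alpha P(v')+(1-\alpha)Z$. Then
\[
Z_1=v-b\omega,\qquad Z_2-Z_1^2=1-\omega^2,\qquad\text{where }\omega=h/a .
\]
Since $\theta\ge\alpha$, the point $Z$ lies on $[z,P(v)]$, and so $\omega\le1$. We claim that
\begin{equation}\label{three}
G(P(v))\ge\alpha G(P(v'))+(1-\alpha)G(Z).
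\end{equation}

Assume this for the moment. Write $\operatorname{sl}(\cdot,\cdot)$ for difference quotients of $G$ along our line with respect to the first coordinate, ignoring pairs of equal points. Choose $u\ge v'-1$ with $G(P(v'))=e_u[P(v')]$. Then $G\le e_u[\cdot]$ at both $P(v)$ and $y$. Concavity on $[z,P(v)]$, inequality~\eqref{three}, and this observation give, in turn,
\[
\operatorname{sl}(z,x)\ge\operatorname{sl}(Z,P(v))\ge\operatorname{sl}(P(v),P(v'))\ge\operatorname{sl}(P(v'),y).
\]
Concavity also gives $\operatorname{sl}(z,x)\ge\operatorname{sl}(x,P(v))$. Hence $\operatorname{sl}(z,x)\ge\operatorname{sl}(x,y)$, as required.

\emph{Proof of~\eqref{three}.} Let $n$ and $m$ correspond to $v$. If $n=0$, it suffices to note that $G\le S_0[\cdot]$ on $\Omega$, with equality at $P(v)$. Let $n\ge1$ and put $\rho=(m+h-1/b)_+$. By~\eqref{id2} and~\eqref{beta0},
\[
G(P(v))=S_n[P(v)],\qquad G(P(v'))=S_n[P(v')]+\alpha^n(N-1)\rho^2 .
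\]
Since $\alpha(N-1)=1-\alpha$, inequality~\eqref{three} is equivalent to
\begin{equation}\label{goal}
G(Z)\le S_n[Z]-\alpha^n\rho^2 .
\end{equation}
We apply~\eqref{id1} at $Z$, with $\mu=m-b\omega$. We may use any $k\in[1,1/b]$ for which $k-1/k\ge\mu-1$. If $\rho=0$, the choice $k=\max(1,\mu)$ gives~\eqref{goal}.

If $\rho>0$, then $\mu=\rho+(1-\omega)/b$. Thus $1-\omega\le\mu\le1/b-b\omega$, and there is $k\in[1,1/b]$ with $k-\omega/k=\mu$. This $k$ may be used, because $k-1/k=\mu-(1-\omega)/k\ge\mu-1$. Now~\eqref{id1} reads
\[
e_u[Z]=S_n[Z]-\alpha^n\omega^2(k-1/k)^2,
\]
and
\[
\omega(k-1/k)=\mu-(1-\omega)k\ge\mu-(1-\omega)/b=\rho .
\]
This proves~\eqref{goal}.
\end{proof}

By Lemma~\ref{Lind}, every test function $\vf$ satisfies
\begin{equation}\label{elem}
\av{\vf_+^2}\le w(u)\av{(\vf-u)^2}\qquad\text{whenever}\quad\av\vf-1\le u\le0 .
\end{equation}

\subsection{Functions with convex derivative}\label{s33}

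Let $f$ be as in Theorem~\ref{Tmain}. Put $\beta(v)=\av{f(v+\sigma)}$, and let $\nu$ be the non-negative measure $f'''/2$. By Taylor's formula, there is a quadratic polynomial $q$ such that
\[
f(t)=q(t)+\int_{c>0}(t-c)_+^2\,d\nu(c)+\int_{c\le0}\big((t-c)_+^2-(t-c)^2\big)\,d\nu(c).
\]
The first integral is non-negative, non-decreasing, and vanishes for $t\le0$. So the summability assumption makes $\beta$ finite. The second integral is concave, non-positive, and vanishes for $t\ge0$. It follows that Condition~\ref{cond} holds.

Let $G^c(x)=G\big(x_1-c,(t-c)^2[x]\big)$ be the translate of $G$, and put
\[
G_f(x)=q[x]+\int_{c>0}G^c(x)\,d\nu(c)+\int_{c\le0}\big(G^c(x)-(t-c)^2[x]\big)\,d\nu(c).
\]
Since $G$ increases in $x_2$, we have $0\le G^c(x)\le\beta_0(x_1-c)$, and the first integral converges. The second integrand vanishes for $c\le x_1-1$. By Lemma~\ref{Lbdry} and Proposition~\ref{Pelem}, $G_f$ is $\alpha$-concave and
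\[
G_f(U(t))=f(t),\qquad G_f(P(v))=\beta(v).
\]
The function $G_f$ may exceed $\Bell$ inside $\Omega$. We lower it by means of Lemma~\ref{Lcut}.

\begin{St}\label{Pupper}
The polynomials~\eqref{lambda} satisfy Lemma~\ref{Lenv}, and their envelope $E$ majorizes $\Bell$.
\end{St}

\begin{proof}
The function $R$ is locally Lipschitz in $u$, uniformly in $s$; hence so is $\lambda$. Let $\lambda'(u)$ and $f''(u)$ exist, and let $s$ be a maximizer in~\eqref{lambda}. Then $\lambda'(u)=\partial_uR(u,s)$. Since $s+\sigma\ge0$, Taylor's formula at $u$ gives
\begin{align*}
(1+s^2)\big(\lambda(u)-\tfrac12f''(u)\big)&=\int_{c>u}\beta_0(u+s-c)\,d\nu(c),\\
(1+s^2)\lambda'(u)&=\int_{c>u}\beta_0'(u+s-c)\,d\nu(c).
\end{align*}
By~\eqref{beta0}, $0\le\lambda'\le\lambda-f''/2$. This is the hypothesis of Lemma~\ref{Lenv}, because
\[
\partial_uq_u(t)=\lambda'(u)(t-u)^2-\big(2\lambda(u)-f''(u)\big)(t-u).
\]
In particular, $2\lambda(u)\ge f''(u+)$ for all $u$. Hence $f\le q_u$ on $(-\infty,u]$.

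Next we show that
\begin{equation}\label{top}
\beta(v)\le q_u[P(v)]\qquad\text{for all }v\le u+1/b .
\end{equation}
Applying the $\alpha$-concavity of $G_f$ to~\eqref{line2}, we get $R(u,s)\ge R(u,1/s)$ for $b\le s\le1$. This proves~\eqref{top} on $[u+b,u+1/b]$, an interval of length $a$. The inequality extends to $v<u+b$ by induction, since
\[
\beta(v)=\alpha\beta(v+a)+(1-\alpha)f(v-b),\qquad P(v)=\alpha P(v+a)+(1-\alpha)U(v-b).
\]

By~\eqref{top}, $E\ge G_f$ on the free boundary. Hence $\min(G_f,E)$ is $\alpha$-concave, and it equals $f$ on the fixed boundary. For $u\ge\av\vf-1$, Lemma~\ref{Lind} gives $\av{f(\vf)}\le\lim_nq_u[\bp{\vf_n}]=q_u[\bp\vf]$.
\end{proof}

\section{Optimizers}\label{s4}

\subsection{Infinite staircases}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Let $\Sigma(u)\subset[b,1]$ be the set of maximizers in~\eqref{lambda}. We first show that it is an interval. Let $s_1<s<s_2$ with $s_1,s_2\in\Sigma(u)$. By concavity, $G_f\ge q_u[\cdot]$ on the segments $[U(u),P(u+s_i)]$, $i=1,2$. The tangent at $P(u+s)$ meets both segments, because $U(u)\in D_{u+s}$ and $P(u+s_i)\notin D_{u+s}$. The two intersection points lie on opposite sides of $P(u+s)$, since the slope of the line~\eqref{line} is monotone in $s$. Hence $\beta(u+s)\ge q_u[P(u+s)]$, that is, $s\in\Sigma(u)$.

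Fix $x\in\Omega$ and put $T(u,s)=(t-u)^2[x]-(s+1/s)(x_1-u)$. The sets
\[
I_\pm=\{u\in[x_1-1,x_1]\mid \pm T(u,s)\ge0\text{ for some }s\in\Sigma(u)\}
\]
are closed and cover the interval. Moreover, $x_1\in I_+$ and $x_1-1\in I_-$. So they have a common point $u$, and $T(u,s)=0$ for some $s\in\Sigma(u)$. Thus $x$ lies on the line~\eqref{line}. As $0\le x_1-u\le1$, it belongs to $[U(u),P(u+s)]$.

By Lemma~\ref{Lmix}, a mixture of the constant $u$ and the staircase $u+s+\sigma$ is a test function $\vf$ with $\bp\vf=x$. It satisfies $\av{f(\vf)}=q_u[x]\ge E(x)$. Together with Proposition~\ref{Pupper}, this gives $\Bell=E$. If $x$ is on the free boundary, then $x=P(u+s)$, and the optimizer is the staircase itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Teven}]
Let $F$ be a function from Theorem~\ref{Tmain} that equals $f$ on $[0,\infty)$. We may assume $x_1\ge0$. If $\bp\vf=x$, then $x'=\bp{|\vf|}$ satisfies $x_1'\ge x_1$ and $x_2'=x_2$, so $x'\in D_{x_1}$. For $u\ge(x_1-1)_+$, formula~\eqref{env} gives
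\[
\av{f(\vf)}=\av{F(|\vf|)}\le q_u[x']\le q_u[x].
\]
The last step holds because the coefficient of $t$ in $q_u$ is $f'(u)-2u\lambda(u)\le f'(u)-uf''(u+)\le0$.

For the reverse inequality, fix $s\in\Sigma(0)$. If $x_1\ge1$ or $T(0,s)\le0$, repeat the preceding proof on the interval $[(x_1-1)_+,x_1]$. It produces a non-negative optimizer for $F$, which also serves for $f$.

Otherwise, $x\in[U(0),P(v)]$ for some $v\in[0,s)$. The polynomial $q_0$ is even. Hence the value $q_0[\cdot]$ is attained on both segments $[U(0),P(\pm s)]$, by mixtures of $0$ and $\pm(s+\sigma)$. The tangent at $P(v)$ meets these segments on opposite sides of $P(v)$. By Lemma~\ref{Lmix}, the value $q_0[\cdot]$ is attained at $P(v)$, and then at $x$.

For $f(t)=|t|^p$ we obtain $\Bell((0,x_2);f)=\lambda(0)x_2$. Applying this on each dyadic cube gives $C_p^p=\lambda(0)$.
\end{proof}

\subsection{Finite staircases}

\begin{Le}\label{Ltwo}
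For $b\le m\le1/b$ there is a test function $\chi_m$ with mean zero that takes only the values $m$ and $-1/m$. It has variance $1$ and equals $m$ on a set of measure $1/(1+m^2)$.
\end{Le}

\begin{proof}
The case $m=1$ is clear, and we can put $\chi_{1/m}=-\chi_m$. So let $1<m\le1/b$. Then $\theta=1/(1+m^2)$ lies in $[1/(N+1),1/2)$, and
\[
\theta=\alpha(1-\theta)+(1-\alpha)\gamma\theta\qquad\text{for some }\gamma\in[0,1).
\]
In each child of $Q$ other than $Q_1$, select disjoint dyadic cubes of total relative measure $\gamma$. To a set $A\subset Q$ assign the union of a copy of $Q\setminus A$ in $Q_1$ and copies of $A$ in the selected cubes. This map preserves the class of sets of measure $\theta$. It is a contraction in the $L^1$ metric, with factor $\alpha+(1-\alpha)\gamma$. Let $A$ be its fixed point.

The density of $A$ in every dyadic cube $J$ lies in $[0,\theta]\cup[1-\theta,1]$. If $J$ is contained in $Q_1$ or in a selected cube, this follows by induction on the generation. For any other $J\ne Q$, the set $A\cap J$ is a union of copies of $A$, so its density is at most $\theta$.

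Put $\chi_m=m$ on $A$ and $\chi_m=-1/m$ elsewhere. Its variance on any dyadic cube is at most $\theta(1-\theta)(m+1/m)^2=1$.
\end{proof}

Let $\sigma_{n,m}$ equal $\sigma$ outside $Q_n$ and a rescaled copy of $na+\chi_m$ on $Q_n$. It is a test function with Bellman point $P(0)$.

\begin{proof}[Proof of Theorem~\ref{Tcup}]
The function $\pi_l-f$ has double zeros at $u_l$ and $u_l+l$. Its second derivative is negative on one subinterval of $(u_l,u_l+l)$ and non-negative elsewhere. Hence $\pi_l\ge f$, and $\Bell\le\pi_l[\cdot]$. Equality at the points of the chord in $\Omega$ is attained by functions with the values $u_l$ and $u_l+l$. They exist by Lemma~\ref{Lmix}, combined with Lemma~\ref{Ltwo} when $2<l\le\Delta$.

For $l=m+1/m$, the chord meets the free boundary at $P(u_l+m^{\pm1})$. By continuity, every $v_0\in[u_\Delta+b,u_\Delta+1/b]$ equals $u_l+1/m$ for some $m\in[b,1/b]$ and this $l$. Let $F=f$ on $(-\infty,u_l]$ and $F=\pi_l$ on $[u_l,\infty)$. Then $F\ge f$ and $F'$ is convex.

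For $v=v_0-na$, the function $v+\sigma$ is at most $u_l$ outside $Q_n$ and at least $u_l$ on $Q_n$. So Theorem~\ref{Tmain} gives
\[
\Bell(P(v);f)\le\av{F(v+\sigma)}=\av{f(v+\sigma_{n,m})}\le\Bell(P(v);f).
\]
This proves the first recursion, and the second is symmetric. The last assertion is Proposition~\ref{Pmin}, where Condition~\ref{cond} holds with $\kappa=C(1+t^2)-f$ for large $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tweak}]
Let $\vf$ be a test function with mean zero, and let $0\le c<\tau$. Since $\av{|\vf|}\le1$, we may apply~\eqref{elem} to $|\vf|-c$ with $u=-c$:
\[
\big|\{|\vf|\ge\tau\}\big|\le\frac{\av{(|\vf|-c)_+^2}}{(\tau-c)^2}\le\frac{w(-c)}{(\tau-c)^2}.
\]
For $\tau=na+t$ with $n\ge0$, the choice $c=na$ gives the bound $\alpha^nt^{-2}$. If $n\ge1$ and $t=2m$ with $b\le m\le1$, choose instead $c=na+m-1/m$. Then $w(-c)=\alpha^nm^{-2}$ and $\tau-c=m+1/m$, which gives $\alpha^n(1+m^2)^{-2}$. Thus the measure is at most $\Phi(\tau)$.

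To prove sharpness, it suffices to find a test function $\psi$ with $\av{\psi^2}=1$ and $|\{\psi\ge\tau\}|\ge\Phi(\tau)$. Indeed, we then put copies of $\psi$ on half of the children of $Q$ and copies of $-\psi$ on the others.

For $\tau\le1$ take $\psi=1$. For $1\le\tau\le2$ take $\tau$ times the indicator of a set of measure $\tau^{-2}$. For larger $\tau$, use Lemma~\ref{Lmix} to mix $s+\sigma_{n,m}$, taken with weight $1/(1+s^2)$, and the constant $0$; here $0<s\le1$. The result satisfies $\av{\psi^2}=1$ and
\[
\big|\{\psi\ge na+m+s\}\big|\ge\frac{\alpha^n}{(1+m^2)(1+s^2)} .
\]
The choices $s=m\in[b,1]$ and $s=1/m\in[b,1]$ give all the remaining values of $\Phi$.

Finally, $c_2=a^{-1}\log N<1$ and $\alpha^n=e^{-c_2na}$. We claim that $\Phi(\tau)\le e^{c_2(1-\tau)}$. This is trivial for $\tau\le1$. For $\tau=na+2m$ with $b\le m\le1$, it follows from
\[
c_2(2m-1)\le m^2\le2\log(1+m^2).
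\]
On each remaining interval $\log\Phi$ is convex, and the claim is already known at the endpoints. Equality holds at $\tau=1$, and $\Phi(\tau+a)=e^{-c_2a}\Phi(\tau)$ for $\tau\ge2$. So both constants are sharp.
\end{proof}

\section{Related questions and further development}\label{s5}

\subsection{Extensions of the strip}

For $f(t)=t_+^2$ and $u\le0$, Lemma~\ref{Lbdry} gives $R(u,s)\le w(u)$, with equality at $s=1/k$. Hence $q_u=e_u$ for all $u$, and
\begin{equation}\label{BG}
\Bell(\cdot\,;t_+^2)=G .
\end{equation}
By~\eqref{wprime}, $\log w$ has a corner at $-a$. We will see that the corresponding function for $M_O$ has a Lipschitz derivative, whatever the set $O$ is. Put
\[
\gamma(v)=\sup_{y\in O}\frac{2(y_1-v)_+}{(t-v)^2[y]},\qquad W(u)=\exp\Big(-\int_u^0\gamma(v)\,dv\Big).
\]
Each function under the supremum has the form $2z_+/(z^2+V)$, with $z=y_1-v$ and $V>1$. So $0\le\gamma\le1$, and $\gamma$ is Lipschitz with constant $2$.

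The next lemma is a version of the formula for tangent domains in~\cite{ISVZ,ISVZ2}. We give a direct proof, since no regularity of $O$ is assumed.

\begin{Le}\label{LO}
Let $u<0$ and $M=M_O(\cdot\,;t_+^2)$. Then:
\begin{enumerate}
\item[\textup{(i)}] $M(u,u^2+r)\le W(u)r$ for $0\le r\le1$;
\item[\textup{(ii)}] the supremum of $M(x)/(t-u)^2[x]$ over $x\in\Omega\setminus\{U(u)\}$ with $x_1\le u+1$ is at least $W(u)$.
\end{enumerate}
\end{Le}

\begin{proof}
(i) Fix $\delta>0$. Using a countable dense subset of $O$, choose a Borel map $v\mapsto y(v)\in O$ for which the quotient in the definition of $\gamma(v)$ is at least $\gamma(v)-\delta$. Call this quotient $\tilde\gamma(v)$, and define $\tilde W$ accordingly. Put
\[
\ell_v(t)=\tilde\gamma(v)(t-v)^2-2(t-v),\qquad
K_v(x)=\begin{cases}(\ell_v[x])_+,&x_1\le\max(v,y_1(v)),\\0,&\text{otherwise}.\end{cases}
\]

The function $K_v$ is locally convex on $\Omega_O$. Indeed, if $\tilde\gamma(v)=0$, then $K_v=2(v-x_1)_+$. Otherwise $\ell_v[y(v)]=0$. The set $O$ is open, convex, and unbounded, so it contains the vertical ray above $y(v)$. Hence $\ell_v[x]<0$ at all points of $\Omega_O$ with $x_1=y_1(v)$, and $K_v$ vanishes near them.

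Also, $K_v(U(t))$ equals $\ell_v(t)$ for $t<v$ and $0$ for $t\ge v$. Consider the locally concave function
\[
H(x)=x_2-\int_u^0\tilde W(v)K_v(x)\,dv .
\]
Since $\tilde W(v)\ell_v(t)=\partial_v\big(\tilde W(v)(t-v)^2\big)$, we have
\[
H(U(t))=t_+^2+\tilde W(u)(u-t)_+^2,\qquad H(u,u^2+r)=\tilde W(u)r .
\]
Now let $\delta\to0$.

(ii) Replace $O$ by the interior of the convex hull of $O$ and the point $(1,L)$, with $L$ large. This does not increase $M$. It replaces $\gamma(v)$ by $\max\big(\gamma(v),2(1-v)/(L-2v+v^2)\big)$ on $[u,0]$. So we may assume that $\gamma>0$ there.

The supremum defining $\gamma(v)$ is then attained at a point $y(v)\in\overline O$ with $y_1(v)>v$. Define $\ell_v$ as above, with $\gamma$ in place of $\tilde\gamma$. Then $\ell_v[\cdot]\ge0$ on $\overline O$. The line $\Lambda_v=\{\ell_v[x]=0\}$ passes through $U(v)$ and $y(v)$ and misses $O$.

Let $H$ be a competitor in the definition of $M$, and put $\vartheta(v)=H(y(v))/(t-v)^2[y(v)]$. Concavity along $\Lambda_0$ gives $\vartheta(0)\ge1$. Concavity along $\Lambda_v$ and $H(U(v))\ge0$ give
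\begin{equation}\label{seg}
H(x)\ge\vartheta(v)\,(t-v)^2[x],\qquad x\in[U(v),y(v)].
\end{equation}

Let $u\le v<v'=v+h\le0$ with $h<1$. Since $\ell_v(v')<0\le\ell_v[y(v')]$, the segment $[U(v'),y(v')]$ meets $\Lambda_v$ at a point $z$. The function $\ell_{v'}[\cdot]$ is positive at $U(v)$, non-negative at $y(v)$, and zero at $z$. Hence $y(v)\in[U(v),z]$. If $\vartheta(v')\ge0$, it follows that
\[
\vartheta(v)\ge\frac{H(z)}{(t-v)^2[z]}\ge\vartheta(v')\frac{(t-v')^2[z]}{(t-v)^2[z]}\ge\vartheta(v')\big(1-h\gamma(v)\big).
\]
Iterating over finer and finer partitions of $[u,0]$, we get $\vartheta(u)\ge W(u)$. It remains to apply~\eqref{seg} at a point of $[U(u),y(u)]$ close to $U(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tconj}]
We show that if $\eta>0$ is small, depending only on $d$, then every $f$ with
\[
(t-\eta)_+^2\le f(t)\le t_+^2
\]
is a counterexample. This covers $t_+^2$ and its convolution with a smooth probability density supported in $[0,\eta]$.

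Suppose that $\Bell(\cdot\,;f)=M_O(\cdot\,;f)$ on $\Omega$, and let $u<0$. The point $x=(u,u^2+r)$, $0<r\le1$, lies in $D_{u+1-r}$. By~\eqref{env}, \eqref{BG}, and Lemma~\ref{LO}(i),
\[
w(u-\eta-r)\,r\le G^\eta(x)\le\Bell(x;f)\le M_O(x;t_+^2)\le W(u)\,r .
\]
Letting $r\to0$ and using~\eqref{wprime}, we get $e^{-\eta}w(u)\le W(u)$.

On the other hand, for $x\in\Omega$ with $x_1\le u+1$,
\[
M_O\big(x;(t-\eta)_+^2\big)\le\Bell(x;f)\le G(x)\le w(u)(t-u)^2[x].
\]
Lemma~\ref{LO}(ii), translated by $\eta$, gives $w(u)\ge\exp(-\int_u^\eta\gamma)\ge e^{-\eta}W(u)$. Thus
\begin{equation}\label{close}
|\log w-\log W|\le\eta\qquad\text{on }(-\infty,0).
\end{equation}

Consider second differences at $-a$ with step $h<a$. The second difference of $\log W$ is at most $2h^2$, for every $O$. The one-sided derivatives of $\log w$ at $-a$ are $1$ on the right and $2/\Delta<1$ on the left. So its second difference is $(1-2/\Delta)h+o(h)$. Fix $h$ for which this exceeds $2h^2$, and take $\eta$ smaller than a quarter of the excess. Then~\eqref{close} is impossible.
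\end{proof}

\subsection{Open questions}

We have not treated functions $f$ whose third derivative changes sign several times, or non-symmetric angles. Proposition~\ref{Pmin} reduces these problems to finding the values on the free boundary, and Theorem~\ref{Tconj} shows that enlarging the strip will not produce them in general. Our results also leave open the best constant in the reverse of~\eqref{Lp} for $p<2$, and the sharp constants for $\BMO$ over all subcubes when $d\ge2$.

\end{document}
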